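# The multiphase Muskat problem with thin or vanishing layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence, uniqueness and stability for the two-dimensional multiphase Muskat problem with equal viscosities, for data in $H^s$, $s>5/2$, with no lower bound on the distance between the interfaces. The data may be large, there may be any number of interfaces, and the interfaces may touch on arbitrary closed sets. We also show that the uniform estimate fails for $3/2<s<5/2$.

## 1. Introduction

Consider $N+1$ incompressible fluids of equal viscosity in a vertical porous medium $\mathbb R^2$, with density decreasing upwards. If the interfaces are the graphs of $f_1\le\dots\le f_N$, Darcy's law gives

$$
\partial_tf_j(x)=-\sum_{k=1}^N\frac{a_k}{\pi}\,\mathrm{PV}\!\int_{\mathbb R}\frac{x-\xi+f_j'(x)\,(f_j(x)-f_k(\xi))}{(x-\xi)^2+(f_j(x)-f_k(\xi))^2}\,f_k'(\xi)\,d\xi. \tag{1}
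$$

Here $a_k>0$ is proportional to the density jump across the $k$-th interface. The case $N=1$ is the two-phase Muskat equation, and $N=2$ is the system of [1].

We write $\|\cdot\|_\sigma$ for the $H^\sigma(\mathbb R)$ norm. A *configuration* is a tuple $F=(f_1,\dots,f_N)=c+g$ with $f_1\le\dots\le f_N$, where $c\in\mathbb R^N$ and $g$ lies in a Sobolev space. Its *widths* are $d_j=f_{j+1}-f_j\ge0$. It is *separated* if $\inf d_j>0$ for all $j$.

### Previous results

Córdoba and Gancedo [3] proved local existence for two separated interfaces in $H^k$, $k\geq 4$, in three dimensions. Bierler and Matioc [1, Theorem 1.2] proved well-posedness of (1) for $N=2$ and separated data in $H^r$, $3/2<r<2$, and later allowed different viscosities [2]. The existence times obtained there depend on the distance between the interfaces. So does the smallness condition in Wang's decay estimates for general $N$ [6]. Gancedo and Strain [4] showed that separated interfaces cannot collide while their $C^2$ norms stay bounded.

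To my knowledge, two existence results are uniform in the distance.

* Castro and Zou [5] obtain, for $N=2$, a lifespan independent of the width $\sigma$ of the middle layer. Their data are **real-analytic and small**, and the width is a small relative perturbation of a constant. Analyticity compensates for a loss of derivatives in their Sobolev estimates [5, Remark 2.4].
* Zlatoš [7] proves local well-posedness on the half-plane for uniformly local $H^3$ interfaces that may touch the bottom. This is the **reflection-symmetric** case $N=2$, $a_1=a_2$, $f_1=-f_2$ of (1). In [8] he shows that such solutions can blow up in finite time.

### New results

Let $\mathcal X^s_T$ be the class of configurations $F(t)=c+g(t)$ with

$$
g\in L^2(0,T;H^s)\cap H^1(0,T;H^{s-1})\subset C([0,T];H^{s-1/2}).
$$

All constants may depend on $s$, $N$ and $a_1,\dots,a_N$.

**Theorem 1.** *Let $s>5/2$ and $M>0$. Let $\mathcal B_M$ be the set of all configurations $c+g^0$, separated or not, with $|c|+\|g^0\|_s\le M$.*

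**(a) Uniform existence.** *There are $T,C>0$, depending only on $M$, such that every datum in $\mathcal B_M$ has a solution of (1) in $\mathcal X^s_T$ with*

$$
\sup_{t\le T}\|g(t)\|_{s-1/2}^2+\int_0^T\|g(t)\|_s^2\,dt\le C .
$$

**(b) Uniqueness and stability.** *Let $\tilde F\in\mathcal X^s_{T'}$ be a solution with $\tilde g(0)\in H^s$, for any $T'<\infty$. It is the only solution in $\mathcal X^s_{T'}$ with its datum. Moreover, there are $\eta,C'>0$, depending on $M$ and $\tilde F$, such that every datum in $\mathcal B_M$ with $\epsilon_0:=|c-\tilde c|+\|g^0-\tilde g(0)\|_{1/2}\le\eta$ has a solution in $\mathcal X^s_{T'}$, and*

$$
\|g-\tilde g\|_{L^\infty(0,T';L^2)}+\|g-\tilde g\|_{L^2(0,T';H^{1/2})}\le C'\epsilon_0 .
$$

**(c) Widths.** *For the solution in (a) there are increasing homeomorphisms $X_j(t,\cdot)$ of $\mathbb R$ with*

$$
C^{-1}d_j(0,x)\le d_j(t,X_j(t,x))\le C\,d_j(0,x).
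$$

*Thus contacts are neither created nor destroyed.*

**(d) Higher regularity.** *If in (a) $g^0\in H^{s'}$ with $s'>s$, then $F\in\mathcal X^{s'}_T$ with the same $T$.*

For separated data these are the solutions of [1], whose lifespan is therefore bounded below independently of the distance. Compared with [5], Theorem 1 needs no analyticity, no smallness, and no comparability of the width with a constant. Compared with [7], it needs no symmetry and less smoothness, although [7] allows more general behaviour at infinity.

If $\phi$ solves the two-phase equation with coefficient $\sum a_j$, then $(\phi,\dots,\phi)$ solves (1). So part (b) justifies the thin-layer limit on the whole interval of existence of $\phi$.

**Corollary.** *Let $\phi\in\mathcal X^s_{T'}$ be such a two-phase solution with $\phi(0)\in H^s$, and let $\theta_1\le\dots\le\theta_N$ belong to $\mathbb R+H^s$. For small $\sigma>0$, the solution of (1) with data $\phi(0)+\sigma\theta_j$ exists on $[0,T']$, and $\sup_t\|g_j-\phi\|_0=O(\sigma)$.*

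The exponent $5/2$ cannot be lowered. Let $T^+$ denote the lifespan of the solution of [1].

**Theorem 2.** *Let $N=2$, $a_1=a_2$, $3/2<s<5/2$ and $0<\alpha<1$. For every $\epsilon>0$ there is a separated datum with $g^0\in C_c^\infty$ and $|c|+\|g^0\|_s\le\epsilon$ such that*

$$
T^+\le\epsilon\qquad\text{or}\qquad\int_0^\epsilon\|g(t)\|_{C^{1,\alpha}}\,dt\ge1/\epsilon .
$$

Since $H^s\subset C^{1,s-3/2}$, these solutions obey no bound like the one in (a).

We do not treat $s=5/2$. Note also that (a) controls the $H^s$ norm in $L^2$ in time. We do not claim a uniform $H^s$ bound at each time.

### Method

We measure the part of $F$ at frequency $2^n$ by the Dirichlet integral of its harmonic extension into the layers, after thickening each layer by $4^{-n}$. A Rellich-type identity shows that this energy dissipates the full $\dot H^1$ norm of that part on every interface, however thin the layers are.

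The Dirichlet integral of a displacement is a classical tool for shear flows [9]. Frequency-dependent regularization of a degenerate coefficient is used for weakly hyperbolic equations [10].

## 2. Preliminaries

Fix $5/2<s_0<\min(s,3)$ and put

$$
\mu=\max(2,s-1),\qquad K=1+\|g\|_{s_0}.
$$

In Sections 2–4, constants may depend on an upper bound for $|c|+\|g\|_\mu$. They never depend on a lower bound for the widths.

We use the standard tame product and composition estimates [11]. We also use that functions in $\mathbb C+H^\kappa$ are multipliers on $H^\sigma$ when $\kappa>1/2$ and $|\sigma|\le\kappa$.

Since $d_j\ge0$, Taylor's formula gives Glaeser's inequality

$$
|d_j'|^2\le2\|d_j''\|_{L^\infty}\,d_j\lesssim Kd_j. \tag{2}
$$

### 2.1. Separated solutions

Call a solution *smooth* if $g$ is $C^1$ in time, up to $t=0$, with values in every $H^k$.

**Proposition 3** (after [1]). *Let $3/2<r<2$. A separated datum with $g^0\in H^r$ has a unique maximal separated solution with $g\in C([0,T^+);H^r)\cap C^1([0,T^+);H^{r-1})$. If $T^+<\infty$, then $\|g(t)\|_r$ is unbounded or $\liminf_{t\to T^+}\min_j\inf_x d_j=0$. If $g^0\in H^\infty$, the solution is smooth.*

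For $N=2$ the first two assertions are in [1, Theorem 1.2]. For general $N$, the right side of (1) is a sum of self-interactions and pair interactions, each a smooth map $H^r\to H^{r-1}$ by [1, §2]. By the formulas in [1, §3], its derivative has the following structure.

* The off-diagonal entries are bounded $H^1\to H^{r-1}$.
* Each diagonal entry is the linearized two-phase operator, plus $\beta\partial_x$ with a real $\beta\in H^1$, plus an operator bounded $H^1\to H^{r-1}$.

These are the only properties used in [1, §3] to apply the parabolic theory of [12, Chapter 8].

For the last assertion, the solution in $C([0,T];H^r)$ depends smoothly on its datum [12, §8.3]. Applied to the smooth curve of data $h\mapsto g^0(\cdot+h)$, this and translation invariance give $g\in C([0,T];H^k)$ for all $k$. The time regularity then follows from the equation.

### 2.2. The velocity in a layer

Put $f_0=f_1-1$, $f_{N+1}=f_N+1$ and $z_j(x)=x+if_j(x)$. Layer $j$, for $0\le j\le N$, lies between $f_j$ and $f_{j+1}$. We parametrize it by $(x,\lambda)\in S=\mathbb R\times[0,1]$. Usually omitting the index $j$, set

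$$
d=f_{j+1}-f_j,\quad Y=f_j+\lambda d,\quad p=\partial_xY,\quad q=1+ip,\quad b=1/q .
$$

For $\chi\in L^2$ define

$$
\mathcal C_k\chi(z)=\frac1\pi\int\frac{\chi(\xi)\,d\xi}{z-z_k(\xi)},\qquad
\mathcal T_k\chi=\lim_{\tau\downarrow0}\mathcal C_k\chi(x+iY\pm i\tau),
$$

with the sign $+$ if $k\le j$ and $-$ otherwise.

We use the theorem of Coifman, McIntosh and Meyer [13] in its standard maximal form. The function $\sup_{y\ne f_k(x)}|\mathcal C_k\chi(x+iy)|$ has $L^2$ norm at most $C(\|f_k'\|_{L^\infty})\|\chi\|_0$. The limits on the graph from above and below exist a.e. and equal the principal value $\mp\, i\chi/z_k'$. In particular, $\mathcal T_k$ is bounded on $L^2$ independently of the widths.

Define

$$
H=v+iu=-\sum_ka_k\mathcal T_kf_k',\qquad w=b\,\partial_xH .
$$

Here $(u,v)$ is the fluid velocity, as in [1, Theorem 1.1].

Where $f_k=f_j$, the ordering forces $f_k'=f_j'$, so $\operatorname{Re}(z_j'\,if_k'/z_k')=0$ there. Hence (1) is equivalent to

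$$
\partial_tf_j=\operatorname{Re}(qH)=v-f_j'u, \tag{3}
$$

where $H$ is either of the traces $H_j(\cdot,0)$ and $H_{j-1}(\cdot,1)$. The jump relation and the Cauchy–Riemann equations give

$$
H_j(\cdot,0)-H_{j-1}(\cdot,1)=2a_j(1-1/z_j'),\qquad \partial_\lambda H=i\,d\,w. \tag{4}
$$

For two configurations we write $\delta g=g-\tilde g$, $\delta H=H-\tilde H$, and so on.

**Lemma 4.** *Uniformly in $\lambda$,*

$$
\|H\|_{\sigma-1}+\|w\|_{\sigma-2}+\|b-1\|_{\sigma-1}\lesssim\|g\|_\sigma\qquad(2\le\sigma\le s), \tag{5}
$$

$$
\|\delta H\|_{-1/2}\lesssim|\delta c|+\|\delta g\|_{1/2}. \tag{6}
$$

*In particular $\|H\|_{W^{1,\infty}_x}+\|w\|_{L^\infty}\lesssim K$.*

*Proof.* We compute with $\tau>0$. All bounds are uniform in $\tau$, and the identities, including the second one in (4), pass to the limit in $L^2$.

Integration by parts gives $(\mathcal C_k\chi)'=\mathcal C_k((\chi/z_k')')$, so

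$$
\partial_x\mathcal T_k\chi=q\,\mathcal T_k\big((\chi/z_k')'\big).
$$

Since $q$ and $1/z_k'$ lie in $\mathbb C+H^{\mu-1}$, the operator $\mathcal T_k$ is bounded on $H^1$. By interpolation and induction it is bounded on $H^\sigma$ for $0\le\sigma\le\mu-1$. Now (5) follows from $w=-\sum a_k\mathcal T_k(f_k''/z_k'^2)$ and $\partial_xH=qw$.

Configurations form a convex set, so for (6) we may differentiate along the segment from $\tilde F$ to $F$. After an integration by parts, the derivative of $\mathcal T_kf_k'$ along this segment is

$$
b\,\partial_x\mathcal T_k\delta g_k+i(\delta Y-\delta c_k)\,\mathcal T_k(f_k''/z_k'^2).
$$

The first term is bounded in $H^{-1/2}$ by $C\|\delta g\|_{1/2}$. For the second, use $H^{1/2}\subset L^4$ and $L^2+L^{4/3}\subset H^{-1/2}$. ∎

By (4), $\partial_\lambda(qH)=i\partial_x(dH)$. Integrating in $\lambda$ and using (3), every solution in $\mathcal X^s_T$ satisfies

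$$
\partial_td_j+\partial_x(d_j\bar u_j)=0,\qquad \bar u_j=\int_0^1u_j\,d\lambda\qquad(1\le j<N).
$$

Since $\|\bar u_j\|_{W^{1,\infty}}\lesssim K\in L^1(0,T)$, the field $\bar u_j$ has a flow $X_j$ of increasing homeomorphisms. Along it,

$$
e^{-C\int_0^tK}d_j(0,x)\le d_j(t,X_j(t,x))\le e^{C\int_0^tK}d_j(0,x). \tag{7}
$$

### 2.3. Commutators

Let $P_n$, $n\ge0$, be the usual smooth cutoff with even symbol equal to $1$ on $|\xi|\le2^n$ and to $0$ on $|\xi|\ge2^{n+1}$. Put $P_n=0$ for $n<0$. Let $\Delta_n=P_n-P_{n-1}$, with convolution kernel $\varphi_n$.

For a sequence of functions, write

$$
A_n=O_\sigma(Q)\quad\text{if}\quad\sum_{n\ge0}4^{n\sigma}\|A_n\|_0^2\lesssim Q^2 .
$$

Put $\Delta_n^\sharp B=-(x\varphi_n)*B$, so that $\Delta_n^\sharp B=O_{\sigma+1}(\|B\|_\sigma)$. Define

$$
R^1_n(A,B)=[\Delta_n,A]B,\qquad R_n^2(A,B)=[\Delta_n,A]B-A'\Delta_n^\sharp B .
$$

Neither expression changes when a constant is added to $A$. The following are variants of standard estimates [11].

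**Lemma 5.** *For $k\in\{1,2\}$, $\sigma>0$ and $\beta\in\{1/2,3/2\}$:*

1. $R^k_n(A,B)=O_\sigma\big(\|A\|_{W^{k,\infty}}\|B\|_{\sigma-k}+\|A\|_\sigma\|B\|_{L^\infty}\big)$.
2. $R^k_n(A,B)=O_{k-\beta}\big(\|A\|_{s_0+k-2}\|B\|_{-\beta}\big)$.
3. $\Delta_n(AB)-A\Delta_nB-B\Delta_nA=O_s\big(\|A\|_{W^{1,\infty}}\|B\|_{s-1}+\|B\|_{W^{1,\infty}}\|A\|_{s-1}\big)$.

*Proof.* Put $A^{\rm lo}=P_{n-3}A$, $A^{\rm hi}=A-A^{\rm lo}$ and $B_n=\sum_{|l-n|\le3}\Delta_lB$. By Fourier support, $R_n^k(A^{\rm lo},B)=R_n^k(A^{\rm lo},B_n)$. Apply Taylor's formula to this term. For the high part use $\|\partial^lA^{\rm hi}\|_{L^\infty}\lesssim2^{-n(k-l)}\|A\|_{W^{k,\infty}}$ for $l<k$. This gives

$$
\|R_n^k(A,B)-\Delta_n(A^{\rm hi}B)\|_0\lesssim2^{-kn}\|A\|_{W^{k,\infty}}\|B_n\|_0 .
$$

This error is acceptable in all three statements. Next,

$$
\Delta_n(A^{\rm hi}B)=\sum_{l\ge n-2}\Delta_n(\Delta_lA\,P_{l+5}B).
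$$

For (1), bound each term by $C\|\Delta_lA\|_0\|B\|_{L^\infty}$ and sum using $\sigma>0$.

For (2), let $\gamma=s_0-5/2>0$. Since $\|\varphi_n\|_0\lesssim2^{n/2}$, the sum has norm at most

$$
C2^{n/2}\sum_{l\ge n-2}2^{-l(k+1/2+\gamma-\beta)}\|A\|_{s_0+k-2}\|B\|_{-\beta}\lesssim2^{-n(k-\beta+\gamma)}\|A\|_{s_0+k-2}\|B\|_{-\beta}.
$$

For (3), note that $\Delta_nA=\Delta_nA^{\rm hi}$. What remains is $[\Delta_n,B]A^{\rm hi}$, whose norm is at most $C2^{-n}\|B'\|_{L^\infty}\|A^{\rm hi}\|_0$. Finally, $A^{\rm hi}=O_{s-1}(\|A\|_{s-1})$. ∎

## 3. The energy inequality at one frequency

Let $F$ be a smooth solution. Fix $n$, and put $\varepsilon=4^{-n}$ and $D=d+\varepsilon$. The thickened layer

$$
\Omega_j=\{f_j<y<f_{j+1}+\varepsilon\}
$$

is parametrized by $y=f_j+\lambda D$. The curves $\lambda=\text{const}$ still have slope $p$.

Let $\zeta_1,\dots,\zeta_N$ be real functions in $C^1_tL^2_x$ with spectrum in the support of the symbol of $\Delta_n$. Put $\zeta_0=\zeta_{N+1}=0$. Let $Z_j\in H^1(\Omega_j)$ be the harmonic function equal to $\zeta_j$ on the bottom and to $\zeta_{j+1}$ on the top. Define

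$$
E=E_n(\zeta)=\sum_{j=0}^N\int_{\Omega_j}|\nabla Z_j|^2 .
$$

On $S$, the function $Z_j$ solves a uniformly elliptic Dirichlet problem with smooth coefficients. So it is $C^1$ in time with values in every $H^k(S)$, which justifies the computations below.

With constants depending only on $|c|+\|g\|_{W^{1,\infty}}$,

$$
2^n\|\zeta\|_0^2\lesssim E_n(\zeta)\lesssim4^n\|\zeta\|_0^2. \tag{8}
$$

For the upper bound, compare $Z_j$ with the extension that is linear in $\lambda$, and use $D\ge4^{-n}$. For the lower bound, translate each $\Omega_j$ upwards by $j\varepsilon$. The $Z_j$ then glue to one $H^1(\mathbb R^2)$ function supported in a strip of bounded height. The Poincaré and trace inequalities give $\|\zeta\|_{1/2}^2\lesssim E$.

**Lemma 6.** *Let $G_j\in H^1(S;\mathbb C)$, $0\le j\le N$. Define errors $e_1,e_2,e_3$ by*

$$
\begin{aligned}
\partial_t\zeta_j+u\zeta_j'&=\operatorname{Re}(qG)+e_1&&\text{on each side of interface } j,\ 1\le j\le N,\\
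\partial_\lambda G&=iDb\,\partial_xG+e_2&&\text{in each layer},\\
G_j(\cdot,0)-G_{j-1}(\cdot,1)&=2ia_j\zeta_j'/z_j'^2+e_3&&\text{for }1\le j\le N.
\end{aligned}
$$

*Then, with norms summed over all layers and sides,*

$$
\frac{dE}{dt}+4\sum_{j=1}^Na_j\int\frac{\zeta_j'^2}{1+f_j'^2}\,dx\le CKE+CE^{1/2}\mathcal R, \tag{9}
$$

*where*

$$
\mathcal R=K\|G\|_{L^2(S)}+2^n\|e_1\|_0+\|D^{-1/2}e_2\|_{L^2(S)}+2^n\|e_3\|_0 .
$$

*Proof.* Replace $G_0$ by $\lambda G_0$ and $G_N$ by $(1-\lambda)G_N$. Since $D\ge1$ in these layers, this increases $\mathcal R$ by at most a constant factor. The first relation now also holds on the two artificial boundaries, with $e_1=0$.

*Step 1: differentiating $E$.* In an inner layer, let $V$ be the vector field whose value at the point with coordinates $(x,\lambda)$ is $(u,v)(x,\lambda)$. In an outer layer, use the trace of $(u,v)$ on the true interface, extended independently of $\lambda$.

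By (3), $V$ transports $\partial\Omega_j$. By (4), $|D^{-1}\partial_\lambda H|\le|w|$, so $|\nabla V|\lesssim K$. The transport formula gives

$$
\frac d{dt}\int_{\Omega_j}|\nabla Z|^2=2\int_{\Omega_j}\nabla Z\cdot\nabla(Z_t+V\cdot\nabla Z)+O(KE).
$$

On the boundary, $Z_t+V\cdot\nabla Z=\zeta_t+u\zeta'$. Put $\nu=Z_y-pZ_x$, where subscripts denote Cartesian derivatives. Green's formula yields

$$
\frac{dE}{dt}=2\sum_j\Big[\int\nu\,\big(\operatorname{Re}(qG)+e_1\big)\,dx\Big]_{\lambda=0}^{\lambda=1}+O(KE). \tag{10}
$$

*Step 2: the normal derivative.* The function $\Phi=Z_x-iZ_y$ is holomorphic. In the coordinates $(x,\lambda)$ we therefore have

$$
\partial_\lambda(q\Phi)=i\partial_x(D\Phi),\qquad q\Phi=\zeta'-i\nu\ \text{ on }\partial S,\qquad \sum_j\int_SD|\Phi|^2=E .
$$

The first identity also holds for $\Phi^2$. Hence $\int q\Phi^2dx$ is independent of $\lambda$. Averaging in $\lambda$ bounds it by $C4^nE$. On the boundary,

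$$
\operatorname{Re}(q\Phi^2)=\frac{\zeta'^2-\nu^2-2p\zeta'\nu}{1+p^2}.
$$

By (8), $\|\zeta'\|_0^2\lesssim4^nE$, and it follows that $\|\nu\|_0^2\lesssim4^nE$. The terms with $e_1$ in (10) are thus $O(E^{1/2}\mathcal R)$.

*Step 3: the main term.* On the boundary,

$$
\nu\operatorname{Re}(qG)=\zeta'\operatorname{Im}(qG)-\operatorname{Im}(q^2\Phi G). \tag{11}
$$

Using $\partial_\lambda q=id'$ and the equations for $\Phi$ and $G$, we compute

$$
\partial_\lambda(q^2\Phi G)=i\partial_x(qD\Phi G)+(iqd'+D\,\partial_xp)\Phi G+q^2\Phi e_2 .
$$

By (2), $|iqd'+D\partial_xp|\lesssim KD^{1/2}$. Integrating over $S$ and applying Cauchy–Schwarz shows that the last term of (11) contributes $O(E^{1/2}\mathcal R)$ to (10).

The first term of (11), summed over the two sides of interface $j$, contributes

$$
-2\int\zeta_j'\operatorname{Im}\Big(z_j'\big(G_j(\cdot,0)-G_{j-1}(\cdot,1)\big)\Big)dx=-4a_j\int\frac{\zeta_j'^2}{1+f_j'^2}\,dx+O(\|\zeta'\|_0\|e_3\|_0).
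$$

The last error is $O(E^{1/2}\mathcal R)$, which proves (9). ∎

## 4. Estimates independent of the widths

We repeatedly use

$$
D^{-1/2}\le2^n,\qquad \varepsilon D^{-1/2}\le2^{-n},\qquad dD^{-1/2}\lesssim1,\qquad |d'|D^{-1/2}\lesssim K. \tag{12}
$$

All estimates inside a layer are uniform in $\lambda$. Differential inequalities for sums over $n$ are understood in time-integrated form.

### 4.1. The a priori estimate

Define $\mathcal E=\sum_n4^{n(s-1)}E_n(\Delta_ng)$. By (8),

$$
\|g\|_{s-1/2}^2\lesssim\mathcal E\lesssim\|g\|_s^2. \tag{13}
$$

**Proposition 7.** *Every smooth solution satisfies*

$$
\frac{d\mathcal E}{dt}+C^{-1}\|g\|_s^2\le CK^2\mathcal E. \tag{14}
$$

*Proof.* Apply Lemma 6 with $\zeta=\Delta_ng$ and $G=\Delta_nH$. Put $Q=\|g\|_s$. By (5), $G=O_{s-1}(Q)$.

By (3) and Lemma 5(3),

$$
e_1=-\Delta_n(uf_j')+u\Delta_nf_j'+f_j'\Delta_nu=O_s(KQ).
$$

For $e_3$, put $\beta=1/z_j'-1$, so that the jump of $G$ is $-2a_j\Delta_n\beta$. Apply $\Delta_n$ to the identity $\beta+if_j'+i\beta f_j'=0$. Lemma 5(3) gives

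$$
z_j'\Delta_n\beta+i\zeta_j'/z_j'=O_s(KQ),
$$

and hence $e_3=O_s(KQ)$.

Finally, (4) gives

$$
-ie_2=d'\Delta_n^\sharp w+R_n^2(d,w)+d\,R_n^1(b,\partial_xH)-\varepsilon b\,\partial_xG .
$$

By (5) and Lemma 5(1),

$$
\begin{aligned}
\Delta_n^\sharp w&=O_{s-1}(Q),& R^2_n(d,w)&=O_s(KQ),\\
R^1_n(b,\partial_xH)&=O_{s-1}(KQ),&\partial_xG&=O_{s-2}(Q).
\end{aligned}
$$

So (12) yields $D^{-1/2}e_2=O_{s-1}(KQ)$.

Altogether $\sum_n4^{n(s-1)}\mathcal R^2\lesssim K^2Q^2$. Sum (9) with these weights and use $\|g\|_0^2\lesssim\mathcal E$. We obtain

$$
\frac{d\mathcal E}{dt}+C^{-1}Q^2\le CK\mathcal E+CK\mathcal E^{1/2}Q .
$$

Young's inequality gives (14). ∎

### 4.2. The difference estimate

**Proposition 8.** *Let $F$ be a smooth solution on $[0,T]$ and let $\tilde F\in\mathcal X^s_T$ be a solution. Put $K=1+\|g\|_{s_0}+\|\tilde g\|_{s_0}$. Then*

$$
\sup_{t\le T}\|\delta g\|_0^2+\int_0^T\|\delta g\|_{1/2}^2\,dt\le C\big(|\delta c|^2+\|\delta g(0)\|_{1/2}^2\big),
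$$

*where $C$ depends only on bounds for $\int_0^TK^2$, $|c|+|\tilde c|$ and $\sup_t(\|g\|_\mu+\|\tilde g\|_\mu)$.*

*Proof.* Apply Lemma 6 in the layers of $F$, with $\zeta=\Delta_n\delta g$ and $G=\Delta_n\delta H$. By (3) and (6), $\zeta$ is $C^1$ in time. Put $Q=|\delta c|+\|\delta g\|_{1/2}$. By (6), $G=O_{-1/2}(Q)$.

The functions $\delta g'$ and $\delta u$ are bounded by $CQ$ in $H^{-1/2}$ and by $CK$ in $H^{s_0-1}$. The midpoint exponent $s_0/2-3/4$ exceeds $1/2$. Interpolation and the algebra property therefore give

$$
\|\delta g'\,\delta u\|_{1/2}+\|(\delta g')^2\|_{1/2}\lesssim KQ. \tag{15}
$$

Subtracting the equations (3), and likewise the jump relations in (4), gives

$$
\begin{aligned}
e_1&=-R_n^1(u,\delta g_j')-R_n^1(f_j',\delta u)+\Delta_n(\delta g_j'\,\delta u),\\
e_3&=2ia_jR_n^1\big((z_j')^{-2},\delta g_j'\big)-2a_j\Delta_n\frac{(\delta g_j')^2}{z_j'^2\,\tilde z_j'} .
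\end{aligned}
$$

Both are $O_{1/2}(KQ)$, by Lemma 5(2) and (15).

Next, $\partial_\lambda\delta H=i(d\,\delta w+\tilde w\,\delta d)$ and $\delta w=b\,\partial_x\delta H+\delta b\,\partial_x\tilde H$. Hence

$$
-ie_2=[\Delta_n,d]\delta w+d\Big(R_n^1(b,\partial_x\delta H)+\Delta_n(\delta b\,\partial_x\tilde H)\Big)-\varepsilon b\,\partial_xG+\Delta_n(\tilde w\,\delta d). \tag{16}
$$

The functions $\tilde w$, $\partial_x\tilde H$ and $\partial_xb$ have $H^{s_0-2}$ norm at most $CK$. So they act on $H^{\pm1/2}$ with norm at most $CK$. Also $\delta b=-ib\tilde b\,\delta p$ has $H^{-1/2}$ norm at most $CQ$. Together with Lemma 5(2), this shows that the large bracket in (16) is $O_{-1/2}(KQ)$ and that the last term is $O_{1/2}(KQ)$. Moreover $\partial_xG=O_{-3/2}(Q)$.

For the first term of (16), split $\delta w=W_1+W_2$, where

$$
W_1=\partial_x(b\,\delta H),\qquad W_2=-\partial_xb\,\delta H+\delta b\,\partial_x\tilde H .
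$$

Then $\|W_1\|_{-3/2}\lesssim Q$ and $\|W_2\|_{-1/2}\lesssim KQ$. Since $\|g\|_{s_0-1}\le\|g\|_2\lesssim1$, Lemma 5(2) gives

$$
[\Delta_n,d]\delta w-d'\Delta_n^\sharp W_1=R_n^2(d,W_1)+R_n^1(d,W_2)=O_{1/2}(KQ).
$$

Also $\Delta_n^\sharp W_1=O_{-1/2}(Q)$. By (12), we conclude that $D^{-1/2}e_2=O_{-1/2}(KQ)$.

Let $\mathcal F=\sum_n2^{-n}E_n(\Delta_n\delta g)$. By (8), $\|\delta g\|_0^2\lesssim\mathcal F\lesssim\|\delta g\|_{1/2}^2$. Summing (9) and using Young's inequality gives

$$
\frac{d\mathcal F}{dt}+C^{-1}\|\delta g\|_{1/2}^2\le CK^2\mathcal F+C|\delta c|^2 .
$$

Gronwall's lemma finishes the proof. ∎

## 5. Proof of Theorem 1

**Smooth separated data.** Take a separated datum in $\mathcal B_{M+1}$ with $g^0\in H^\infty$, and its solution from Proposition 3. Consider the maximal interval on which

$$
\|g(t)-g^0\|_{W^{1,\infty}}\le1,\qquad\mathcal E(t)\le\mathcal E(0)+1. \tag{17}
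$$

The constants in (13) depend only on $|c|+\|g\|_{W^{1,\infty}}$. So on this interval $\mathcal E$ and $\|g\|_{s-1/2}$ are bounded in terms of $M$. Since $\mu<s-1/2$, so are all constants in Section 4.1.

As $s_0<s$, interpolation gives $K^2\le\theta\|g\|_s^2+C_{\theta,M}$ for every $\theta>0$. Thus (14) implies

$$
\frac{d\mathcal E}{dt}+C^{-1}\|g\|_s^2\le C,\qquad C=C(M).
$$

By (3) and (5), $\|\partial_tg\|_1\le C$. Interpolation with the $H^2$ bound gives $\|g(t)-g^0\|_{7/4}\le Ct^{1/4}$.

Hence there is $T=T(M)>0$ such that both inequalities in (17) stay strict on $[0,T]\cap[0,T^+)$. By (7), the widths have a positive lower bound there. Proposition 3 then gives $T^+>T$, and the bound in (a) holds.

**Parts (a) and (c).** Given a datum in $\mathcal B_M$, convolve $g^0$ with a nonnegative mollifier at scale $1/l$ and replace $c_j$ by $c_j+j/l$. These data are smooth and separated, lie in $\mathcal B_{M+1}$ for large $l$, and converge to the given datum.

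Their solutions satisfy the bound in (a) on $[0,T]$. By Proposition 8 and interpolation, the corresponding functions $g$ converge in $C([0,T];H^\sigma)$ for every $\sigma<s-1/2$. The limit is ordered and obeys the same bound. It solves (3) by (6). By (3), (5) and the tame product estimate, $\partial_tg\in L^2(0,T;H^{s-1})$. This proves (a), and (7) gives (c).

**Part (d).** Suppose first that $s'\le s+1/2$. Apply (14) to the approximate solutions, with $s'$ in place of $s$ and the same $s_0$. The constants depend only on $|c|+\|g\|_{s-1/2}$, which is already bounded, as is $\int_0^TK^2$. Gronwall's lemma gives the bound at level $s'$ on all of $[0,T]$. Iteration covers every $s'$.

**Part (b).** Take a smooth separated datum in $\mathcal B_{M+1}$ with $\epsilon_0\le2\eta$. Consider the maximal subinterval of $[0,T']\cap[0,T^+)$, starting at $0$, on which

$$
\|\delta g(t)\|_\mu\le1,\qquad\int_0^t\|\delta g\|_{s_0}^2\le1. \tag{18}
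$$

For small $\eta$, these hold strictly at $t=0$ by interpolation.

On this interval, (14) and Gronwall's lemma bound $g$ in $L^\infty H^{s-1/2}\cap L^2H^s$, and Proposition 8 gives the estimate in (b). The constants depend only on $M$ and $\tilde F$. Since $\mu<s-1/2$ and $s_0<s$, interpolation makes both quantities in (18) at most $1/2$ when $\eta$ is small. By (7) and Proposition 3, the solution exists and satisfies these bounds on $[0,T']$.

The approximation used for (a) extends this to all data in $\mathcal B_M$ with $\epsilon_0\le\eta$.

Finally, take $M$ large and approximate the datum of $\tilde F$ itself. The approximate solutions converge to $\tilde F$ on $[0,T']$. They depend only on the datum, so $\tilde F$ is unique. ∎

## 6. Proof of Theorem 2

We show that a thin lens of the middle fluid must spread, and that it cannot do so unless its $C^{1,\alpha}$ norm becomes very large.

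Rescale time so that $a_1=a_2=\pi$. Fix an even $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta\ge0$, $\vartheta\not\equiv0$ and $|\vartheta'|\le1$. For small $\eta>0$ put

$$
\kappa=e^{-\eta^{-1/2}},\qquad h=\kappa^{1/3},\qquad f_2(0)=-f_1(0)=\kappa+\eta\vartheta .
$$

By uniqueness, $f_2=-f_1=:f$ and $f$ is even. Constants in this section are independent of $\eta$.

Using $\mathrm{PV}\int\partial_y\log\big(y^2+(f(x)\pm f(x-y))^2\big)dy=0$, equation (1) becomes

$$
f_t=\partial_x\Psi,\qquad\Psi(x)=\sum_\pm\mathrm{PV}\!\int\arctan\frac{f(x)\pm f(x-y)}y\,dy. \tag{19}
$$

This is the half-plane equation of [7, 8]. We use Zlatoš's maximum principle [8, Theorem 1.3(ii)]: for a nonnegative classical solution of (19) with uniformly local $H^3$ regularity, $\|f'(t)\|_{L^\infty}$ is nonincreasing if it is initially at most $3/10$. Thus $|f'|\le\eta$.

Let $B(t)$ be the $C^\alpha$ seminorm of $f'(t)$.

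**Claim.** *There is $A>0$ such that, for all small $\eta$, either $T^+\le A/\eta$ or $\int_0^{A/\eta}B\,dt>h^{-\alpha/4}$.*

Suppose both alternatives fail. The constant $A$ is fixed in Step 4.

*Step 1: size and mass.* At a global minimum $m=f(x)$, integration by parts in $y$ gives (cf. [8])

$$
f_t=\int\big(k_y(2m)+k_y(e)-k_y(2m+e)\big)\,dy,
$$

where $k_y(\tau)=\tau/(y^2+\tau^2)$ and $e=f(x-y)-m\ge0$. The function $k_y$ is subadditive on $[0,\infty)$, because $k_y(\tau)/\tau$ decreases. So $f_t\ge0$ at a global minimum, and $f\ge\kappa$ for all time.

Next write

$$
\Psi(x)=\int_{-f(x)}^{f(x)}\mathrm{PV}\!\int\frac{y\,dy}{y^2+(f(x-y)+\tau)^2}\,d\tau .
$$

Put $P=f(x)+\tau$ and $\omega(y)=|f(x+y)-f(x-y)|/y$. Pairing $y$ with $-y$ and using $|f'|\le\eta$ gives

$$
|\Psi(x)|\lesssim\int_0^{2f(x)}\!\!\int_0^\infty\omega(y)\,\frac{P+\eta y}{y^2+P^2}\,dy\,dP. \tag{20}
$$

So $\Psi$ is bounded, and by dominated convergence it tends to $0$ as $|x|\to\infty$. Hence $\int(f-\kappa)\,dx=\eta\int\vartheta$ for all $t$. With the slope bound, this gives $f\lesssim\eta$ and $\omega(y)\lesssim\eta\min(1,1/y)$.

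*Step 2: the flux where the layer is thin.* Suppose $f(x)\le h$. Since $f(x\pm\sqrt h)\ge0$, we have $|f'(x)|\le\sqrt h+Bh^{\alpha/2}$. Thus $\omega(y)\lesssim(1+B)h^{\alpha/2}$ for $y\le\sqrt h$.

Splitting at $y=\sqrt h$ shows that the part of (20) with numerator $P$ is at most $Cf(x)(1+B)h^{\alpha/2}$. The part with numerator $\eta y$ is at most

$$
C\eta^2\int_0^{2f(x)}(1+|\log P|)\,dP\lesssim\eta^2f(x)\log(1/\kappa)=\eta^{3/2}f(x).
$$

Therefore

$$
|\Psi|\le U(t)f\quad\text{wherever }f\le h,\qquad U=C\big(\eta^{3/2}+(1+B)h^{\alpha/2}\big).
$$

*Step 3: confinement.* Put $L(t)=1+\int_0^tU$. By our assumption on $B$, for fixed $A$ and small $\eta$ we have $L\le2$ on $[0,A/\eta]$.

As long as $f(t,L(t))\le h$, Step 2 shows that $\int_{-L}^Lf\,dx$ is nondecreasing. Conservation of mass then gives

$$
\int_{|x|>L}(f-\kappa)\,dx\le2\kappa(L-1)\le2\kappa .
$$

Since $|f'|\le1$, it follows that $f\le\kappa+\sqrt{2\kappa}<h$ for $|x|\ge L$. By continuity, on all of $[0,A/\eta]$,

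$$
f\le h\ \text{ for }|x|\ge2,\qquad\int_{-2}^2f\,dx\ge\eta\int\vartheta. \tag{21}
$$

*Step 4: spreading.* Let $J(\tau)=\tau-\arctan\tau$. This function is odd and increasing, and $|J(\tau)|\le\min(|\tau|,|\tau|^3)$.

In (19) we may replace $\arctan$ by $-J$, because $\mathrm{PV}\int2f(x)\,dy/y=0$. After this replacement, the term with the minus sign is $O(\eta^3)$. So is the part $|y|>1$ of the term with the plus sign.

Fix $\psi\in C_c^\infty$ with $\psi=x^2/2$ on $[-4,4]$. Symmetrizing the remaining term gives

$$
\frac d{dt}\int\psi f\,dx=\frac12\iint_{|x-\xi|<1}\big(\psi'(x)-\psi'(\xi)\big)\,J\Big(\frac{f(x)+f(\xi)}{x-\xi}\Big)\,d\xi\,dx+O(\eta^3).
$$

By (21), the region $|x|>3$ contributes $O(h)$. For $|x|\le3$ the integrand is nonnegative, and it is at least $J(1)|x-\xi|$ when $|x-\xi|\le f(x)$. Hence, by (21) and Cauchy–Schwarz,

$$
\frac d{dt}\int\psi f\,dx\ge\frac{J(1)}2\int_{-3}^3f^2\,dx-C(\eta^3+h)\ge c_1\eta^2 .
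$$

On the other hand $|\int\psi f|\le C_1\eta$. The constants $c_1,C_1>0$ do not depend on $A$. Choosing $A>2C_1/c_1$ gives a contradiction and proves the Claim.

*Step 5: scaling.* Since $s<5/2$, we can choose $\gamma>1$ with $\gamma(s-3/2)<1$. Put $\ell=\eta^\gamma$. The function $f^\ell(t,x)=\ell f(t/\ell,x/\ell)$ also solves (19). As $\eta\to0$, its datum satisfies

$$
|c|+\|g^0\|_s\lesssim\ell\kappa+\eta\,\ell^{3/2-s}\to0,
$$

and $t_\eta:=A\ell/\eta\to0$. By the Claim, either the lifespan of $f^\ell$ is at most $t_\eta$, or

$$
\int_0^{t_\eta}[\partial_xf^\ell]_{C^\alpha}\,dt\ge\ell^{1-\alpha}h^{-\alpha/4}.
$$

The right side tends to infinity, because $h$ decays faster than any power of $\eta$. Taking $\eta$ small proves Theorem 2. ∎
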